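\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newcommand{\pd}{\partial}
\newcommand{\er}{\eqref}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hD}{\hat D}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Landau-Lifshitz systems and truncated current algebras]
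{Zero-curvature representations of generalized Landau-Lifshitz systems
and truncated current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-curvature representations of order at most $p$ of an evolution PDE are
classified by a Lie algebra $\FF^p$, a higher jet analogue of the
Wahlquist-Estabrook algebra. For the $n$-component Landau-Lifshitz system the
algebras $\FF^p$ with $p\ge1$ were known only modulo undetermined nilpotent
ideals, and only when the anisotropy matrix $R$ has distinct eigenvalues.
We compute $\FF^p$ exactly for all $p$, all $n\ge3$, and every symmetric $R$.
For $p\ge2$ it is the direct sum of the infinite-dimensional Lie algebra of the
Lax pair, the truncated current algebra $\so_{n-1}[z]/(z^p)$, and an abelian
algebra of dimension $p+1$. This gives a complete list of the local
zero-curvature representations and conservation laws of the system, of any
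order and with any explicit dependence on $x$ and $t$.
\end{abstract}

\maketitle

\section{Introduction}

A Lax pair of a $(1+1)$-dimensional PDE usually takes values in an
infinite-dimensional Lie algebra, and one would like to recover this algebra
from the PDE alone. The strongest form of the problem asks for all
zero-curvature representations of the PDE, with values in all Lie algebras.

The prolongation method of Wahlquist and Estabrook~\cite{we} solves the problem
for representations whose $x$-part depends only on the unknown functions.
To remove this restriction, Igonin~\cite{ig} and Igonin and Manno~\cite{im}
attached to an evolution PDE and a point of its jet space a sequence of
epimorphisms of Lie algebras
$$
\dots\to\FF^p\to\FF^{p-1}\to\dots\to\FF^1\to\FF^0.
$$
Homomorphisms $\FF^p\to\mg$ classify, up to gauge transformations, the
$\mg$-valued zero-curvature representations whose $x$-part depends on $x$, $t$,
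and derivatives of order at most $p$. The inverse limit of the sequence is
called the \emph{fundamental Lie algebra} of the PDE. Each $\FF^p$ is defined by
infinitely many generators and relations. The published descriptions of these
algebras for soliton equations, KdV included, leave a nilpotent part
undetermined~\cite{ig,im,im2}.

We compute the whole sequence for the system of Golubchik and Sokolov~\cite{gs}
\begin{equation}
\label{main}
S_t=\Bigl(S_{xx}+\frac32\langle S_x,S_x\rangle S\Bigr)_x
+\frac32\langle S,RS\rangle S_x,\qquad \langle S,S\rangle=1.
\end{equation}
Here $S(x,t)\in\Com^n$, $n\ge3$, the form $\langle\cdot,\cdot\rangle$ is the
standard bilinear one, and $R$ is a constant symmetric matrix. For $n=3$ this is
the third order flow of the Landau-Lifshitz hierarchy.

Earlier work on the prolongation algebras of~\er{main} assumes that
$R=\mathrm{diag}(r_1,\dots,r_n)$ with distinct $r_i$. In that case the Lax
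pair~\cite{gs,skr} is parametrized by the curve
\begin{equation}
\label{curve}
\lambda_i^2-\lambda_j^2=r_j-r_i,\qquad i,j=1,\dots,n,
\end{equation}
and generates a Lie algebra $L(n)$ of $\so_{n,1}$-valued functions on it.
Igonin, van de Leur, Manno, and Trushkov~\cite{src} found a finite presentation
of $L(n)$ and proved that the Wahlquist-Estabrook algebra of~\er{main} is
$L(n)\oplus\Com^2$ for $n=3,4,5$. In~\cite{ilmt} they extended this to all
$n\ge3$. The algebra $L(3)$ had appeared in~\cite{rm} and was recently
identified with an elliptic current algebra~\cite{lo}.

The strongest result known to us is~\cite[Theorem~1]{im}. It states that, for
$n\ge4$, one has $\FF^0\cong L(n)$, and that for $p\ge1$ there is an epimorphism
\begin{equation}
\label{imepi}
\FF^p\to L(n)\oplus\so_{n-1}
\end{equation}
whose kernel is nilpotent of class at most $2p-1$. That theorem gives neither
the structure nor the dimension of the kernel.

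In Section~\ref{comput} we define a Lie algebra $L(R)$ for every symmetric $R$.
It equals $L(n)$ in the case just described. Our main result
(Theorem~\ref{thmain}) says that for all $n\ge3$, all symmetric $R$, and all
points of the jet space
\begin{equation}
\label{answer}
\begin{gathered}
\FF^0\cong L(R),\qquad \FF^1\cong L(R)\oplus\so_{n-1}\oplus\Com,\\
\FF^p\cong L(R)\oplus\bigl(\so_{n-1}\otimes\Com[z]/(z^p)\bigr)\oplus\Com^{p+1}
\quad\text{for }p\ge2.
\end{gathered}
\end{equation}
These are direct sums of Lie algebras, and $\Com^{p+1}$ is abelian. Thus for
$n\ge4$ and $p\ge2$ the kernel of~\er{imepi} has dimension
$(p-1)\binom{n-1}{2}+p+1$ and nilpotency class exactly $p-1$.
The isotropic, partially anisotropic, and nondiagonalizable cases are included.

The finite-dimensional summands come from the formal block diagonalization of
the Lax pair, except for one copy of $\Com$, which comes from a conservation law
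depending explicitly on $x$ and $t$. The main difficulty is to show that nothing
else occurs. To do so, we attach to the universal zero-curvature representation
a differential operator, its second variation, and conjugate it by a dressing
operator of the linearized system. The coefficients of the resulting operator
span the kernel of $\FF^p\to\FF^0$, and their Lie brackets are given by
commutators of operators (Proposition~\ref{propC}). Skew-symmetry of the bracket
then excludes the unwanted elements.

Several tools are borrowed. The normal form is taken from~\cite{ig,im}, the
characteristic element from Marvan~\cite{mar} and Sakovich~\cite{sak}, and
formal diagonalization from Drinfeld and Sokolov~\cite{ds}. The equation for the
second variation is a gauge covariant version of the equation for formal
conservation laws in the symmetry approach~\cite{mss}. The shape of~\er{answer}
agrees with the description of soliton hierarchies by double cosets of loop
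groups~\cite{bzf}, which we do not use in the proofs.

Section~\ref{defs} recalls the algebras $\FF^p$ and introduces the second
variation. Section~\ref{comput} computes $\FF^0$ and constructs the remaining
representations. Formulas~\er{answer} are proved in Section~\ref{struct} and
applied in Section~\ref{appl}. A computation in low orders, Lemma~\ref{low}, is
postponed to the appendix.

We write ZCR for zero-curvature representation and WE for Wahlquist-Estabrook.
The ground field is $\Com$, and $m=n-1$ throughout.

\section{The general definition of the algebras $\FF^p$}
\label{defs}

Let $\nabla$ be the Levi-Civita connection of the sphere $\langle S,S\rangle=1$.
Put
$$
v=S_x,\qquad v_k=\nabla_x^kv,\qquad |v|^2=\langle v,v\rangle,\qquad
\phi=\langle S,RS\rangle.
$$
Since $v_1=S_{xx}+|v|^2S$, system~\er{main} reads
\begin{equation}
\label{cov}
S_t=v_2+\tfrac12\bigl(|v|^2+3\phi\bigr)v.
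\end{equation}
Choose local analytic coordinates $u=(u^1,\dots,u^m)$ on the sphere, with
Christoffel symbols $\Gamma$, and let $u_k=\pd_x^ku$. Then~\er{cov} has the form
\begin{equation}
\label{sys}
u_t=F=u_3+3\Gamma(u_1,u_2)+F_0(u_0,u_1).
\end{equation}
Denote by $D_x,D_t$ the total derivatives on the jet space with coordinates
$x,t,u^i_k$. We write $f\equiv g$ if $f-g$ is in the image of $D_x$.

\subsection{Normal form}

Fix a point $a$ of the jet space, with $u^i_k=a^i_k$. After a translation,
$x=t=0$ at $a$. For a vector space $W$ let $\CA(W)$ be the space of formal power
series in $x$, $t$, and finitely many of the $u^i_k-a^i_k$, with coefficients
in~$W$. A series has \emph{order} $\le p$ if it does not involve $u_k$ for $k>p$.

A \emph{ZCR} with values in a Lie algebra $\mg$ is a pair $A,B\in\CA(\mg)$ with
\begin{equation}
\label{zcr}
D_xB-D_tA+[A,B]=0.
\end{equation}
It has order $\le p$ if $A$ does, and then $B$ has order $\le p+2$.
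For a $\mg$-module $W$, the operators $\hD_x=D_x+A$ and $\hD_t=D_t+B$ on
$\CA(W)$ commute. A \emph{gauge transformation} is a series $G=\exp f$, where
$f\in\CA(\mg)$ has no constant term and products are taken in the enveloping
algebra $U\mg$. It acts by
$$
A\mapsto GAG^{-1}-D_x(G)G^{-1},\qquad B\mapsto GBG^{-1}-D_t(G)G^{-1}.
$$

Order the variables as $u^1_0\prec\dots\prec u^m_0\prec u^1_1\prec\dots$.
Let $A^{(i,k)}$ be the series $\pd A/\pd u^i_{k+1}$ in which all variables
following $u^i_k$ are replaced by their values at $a$. A ZCR is \emph{normal} if
\begin{equation}
\label{norm}
A^{(i,k)}=0\ \text{ for all }i,k,\qquad A|_{u=a}=0,\qquad B|_{x=0,\,u=a}=0,
\end{equation}
where $u=a$ means that $u^i_k=a^i_k$ for all $i,k$.

\begin{lemma}
\label{flat}
Let $(A,B)$ be a normal $\mg$-valued ZCR and $W$ a $\mg$-module. Let
$W_0\subset W$ be the subspace annihilated by all coefficients of $A$ and $B$.
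If $f\in\CA(W)$ and $\hD_x^rf=0$ for some $r$, then $f\in W_0[[t]][x]$.
\end{lemma}
\begin{proof}
Let $r=1$. Suppose that $u^i_k$ is the last jet variable on which $f$ depends.
Differentiate $D_xf+Af=0$ with respect to $u^i_{k+1}$ and evaluate the variables
following $u^i_k$ at $a$. This gives $\pd f/\pd u^i_k=0$, a contradiction.
So $f=f(x,t)$. Setting $u=a$ we get $f=f(t)$, and hence $Af=0$.

The series $\hD_tf=\pd_tf+Bf$ is also killed by $\hD_x$, so it depends on $t$
only. By~\er{norm} it equals $\pd_tf$. Thus $Bf=0$, and the argument can be
repeated for $\pd_tf$. Therefore $A$ and $B$ annihilate all derivatives
$f^{(j)}(t)$. They then annihilate $f^{(j)}(0)=\sum_i(-t)^if^{(i+j)}(t)/i!$,
so $f\in W_0[[t]]$.

For $r>1$ we have $\hD_xf\in W_0[[t]][x]$ by induction. Subtract its
$x$-primitive from $f$ and apply the case $r=1$.
\end{proof}

The next statement is due to~\cite{ig,im}. We include a proof because we need it
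for formal series with coefficients in arbitrary Lie algebras.

\begin{proposition}
\label{propnorm}
For every ZCR there is a unique gauge transformation that makes it normal.
This transformation does not raise the order.
\end{proposition}
\begin{proof}
Let $A$ have order $\le p$. Go through the variables $u^i_k$, $k<p$, in
decreasing order. At each step apply the solution $G$ of
$\pd G/\pd u^i_k=GA^{(i,k)}$ with $G=1$ at $u^i_k=a^i_k$. It involves no variable
following $u^i_k$, so it kills $A^{(i,k)}$ and preserves the conditions already
achieved. The last two conditions~\er{norm} are then obtained in the same way
with some $G(x,t)$ and $G(t)$.

If $G$ takes a normal ZCR $(A,B)$ to a normal ZCR $(\tilde A,\tilde B)$, then
$D_xG+\tilde AG-GA=0$ and $D_tG+\tilde BG-GB=0$. Lemma~\ref{flat} for the
$\mg\oplus\mg$-module $U\mg$ shows that $G$ is constant, so $G=1$.
\end{proof}

The algebra $\FF^p$ is generated by the coefficients of a generic series $A$ of
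order $\le p$ and a generic series $B$ of order $\le p+2$, subject to
relations~\er{zcr} and~\er{norm}. By Proposition~\ref{propnorm}, homomorphisms
$\FF^p\to\mg$ are in natural bijection with gauge classes of $\mg$-valued ZCRs
of order $\le p$. This property characterizes $\FF^p$.

\subsection{The second variation}

Let $\ell=\sum_{k=0}^3\ell_k\pd^k$, $\ell_k=\pd F/\pd u_k$, be the linearization
of~\er{sys}, and let $\ell^*=\sum_k(-\pd)^k\circ\ell_k^\top$. Introduce variables
$\xi^i_k$ with $\xi=\xi_0$, $D_x\xi_k=\xi_{k+1}$, and $D_t\xi_k=D_x^k(\ell\xi)$.
The derivation $\delta=\sum\xi^i_k\,\pd/\pd u^i_k$ commutes with $D_x$ and $D_t$.

Let $\mg$ act on itself by $\ad$. Integration by parts gives a unique
decomposition
\begin{equation}
\label{chi}
\delta A=\chi\cdot\xi+\hD_x\alpha,\qquad
\chi_i=\sum_k(-\hD_x)^k\frac{\pd A}{\pd u^i_k},
\end{equation}
where $\alpha$ is linear in the $\xi_k$. The column $\chi$ is the
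\emph{characteristic element}~\cite{mar,sak}. We define the \emph{second
variation} $\CV=\sum_kV_k\pd^k$ by
$$
\CV\xi=\sum_kV_k\xi_k=\delta\chi+[\alpha,\chi].
$$
The $V_k$ are $m\times m$ matrices with entries in $\CA(\mg)$. Such operators are
composed with ordinary matrix operators by the rule
$\pd\circ V=V\pd+\hD_x(V)$, and $\hD_t$ acts on them coefficientwise.

\begin{lemma}
\label{sv}
\textup{(i)} For every ZCR one has
\begin{gather}
\label{cosym}
\hD_t\chi+\sum_k(-\hD_x)^k(\ell_k^\top\chi)=0,\\
\label{veq}
\ord\bigl(\hD_t(\CV)+\CV\circ\ell+\ell^*\circ\CV\bigr)\le2.
\end{gather}
\textup{(ii)} A gauge transformation conjugates the entries of $\chi$ and $V_k$.

\noindent\textup{(iii)} A normal $A$ has order $\le p$ if and only if
$\ord\CV\le2p$. If $\ord\CV\le d$ and $d\ge1$, then $V_d^\top=(-1)^dV_d$.

Statements \textup{(ii)} and \textup{(iii)} concern only $A$ and do not
require~\er{zcr}.
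\end{lemma}
\begin{proof}
(i) Put $\beta=\delta B-\hD_t\alpha$. Applying $\delta$ to~\er{zcr} gives
$\hD_x\beta=\hD_t\chi\cdot\xi+\chi\cdot\ell\xi$. This implies~\er{cosym} and
shows that $\beta$ involves only $\xi_0,\xi_1,\xi_2$. For
$\hat\delta=\delta+\ad\alpha$ we have
$$
[\hat\delta,\hD_x]=\ad(\chi\cdot\xi),\qquad [\hat\delta,\hD_t]=\ad\beta.
$$
Apply $\hat\delta$ to~\er{cosym}. Modulo terms involving only
$\xi_0,\xi_1,\xi_2$, the result is
$$
\bigl(\hD_t(\CV)+\CV\circ\ell+\ell^*\circ\CV\bigr)\xi
+\hD_x^2(\delta\ell_2^\top\chi)-\hD_x(\delta\ell_1^\top\chi)=0.
$$
Pair the last two summands with a vector $\eta$. By~\er{sys}, their part
containing $\xi_3$ is $3\chi\cdot\bigl(\Gamma(\xi_3,\eta)-\Gamma(\eta,\xi_3)\bigr)=0$,
and no higher $\xi_k$ occurs. This proves~\er{veq}.

(ii) The transformed series $\tilde A$ satisfies
\begin{equation}
\label{gvar}
\delta\tilde A=G\,\delta A\,G^{-1}-(D_x+\ad\tilde A)(\delta G\,G^{-1}).
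\end{equation}
Hence $\tilde\chi=G\chi G^{-1}$ and
$\tilde\alpha=G\alpha G^{-1}-\delta G\,G^{-1}$, and the claim follows.

(iii) If $A$ has order $\le p$, then $\ord\CV\le2p$ by~\er{chi}. For $p\ge1$
the same formula gives
$$
(V_{2p})_{ij}=(-1)^p\frac{\pd^2A}{\pd u^i_p\,\pd u^j_p}.
$$
If $V_{2p}=0$, then the series $A_i=\pd A/\pd u^i_p$ have order $\le p-1$, and
$$
(V_{2p-1})_{ij}=(-1)^{p-1}\Bigl(\frac{\pd A_j}{\pd u^i_{p-1}}
-\frac{\pd A_i}{\pd u^j_{p-1}}+[A_i,A_j]\Bigr).
$$
Suppose that also $V_{2p-1}=0$ and that $A$ is normal. If $A_j=0$ for all $j>i$,
then $A_i$ does not depend on $u^j_{p-1}$ for $j>i$, so $A_i=A^{(i,p-1)}=0$.
By descending induction all $A_i$ vanish, and $A$ has order $\le p-1$.
This proves the first claim. By~(ii), it suffices to check the second claim for
normal $A$, where it follows from the two displayed formulas.
\end{proof}

For $d\ge0$ take $p$ with $2p\ge d$. Let $\FF_d$ be the quotient of $\FF^p$ by
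the ideal generated by the coefficients of the entries of $V_k$, $k>d$.
This algebra classifies ZCRs with $\ord\CV\le d$. By Lemma~\ref{sv} we get a
refined sequence of epimorphisms $\FF_d\to\FF_{d-1}$, in which
\begin{equation}
\label{refine}
\FF_{2p}=\FF^p.
\end{equation}

\section{Computations for the multicomponent system}
\label{comput}

\subsection{The algebra $L(R)$}

Denote by $e_i$ the standard basis vectors and by $E_{ij}$ the matrix units.
For $y\in\Com^n$ set $b(y)=\sum_iy^i(E_{i,n+1}+E_{n+1,i})$. Then
$\so_{n,1}=\so_n\oplus b(\Com^n)$, and
$$
[b(y),b(z)]=yz^\top-zy^\top,\qquad [\Omega,b(y)]=b(\Omega y)
\quad\text{for }\Omega\in\so_n.
$$
Let $\mathcal L$ be the Lie algebra of Laurent series in $\mu^{-1}$ whose even
coefficients lie in $\so_n$ and whose odd coefficients lie in $b(\Com^n)$. Put
$$
\Lambda=\mu(1-\mu^{-2}R)^{1/2},\qquad Q(y)=b(\Lambda y)\in\mathcal L.
$$
We define $L(R)\subset\mathcal L$ to be the subalgebra generated by $Q(\Com^n)$.
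If $R$ is diagonal with distinct entries, then the entries of $\Lambda$ are the
expansions of the $\lambda_i$ at an infinite point of the curve~\er{curve}, and
$L(R)$ is the algebra $L(n)$ of~\cite{src}.

Since $\Lambda^2=\mu^2-R$, we have
\begin{equation}
\label{triple}
[Q(s),[Q(y),Q(z)]]=\langle(\mu^2-R)s,y\rangle Q(z)-\langle(\mu^2-R)s,z\rangle Q(y).
\end{equation}
In particular, $\mu^2Q(\Com^n)\subset L(R)$. The Lax pair of~\cite{gs,skr} is
\begin{equation}
\label{MN}
M=Q(S),\qquad N=M_{xx}+[M_x,M]+\bigl(\mu^2+\tfrac12\phi+\tfrac32|v|^2\bigr)M.
\end{equation}
It is an $L(R)$-valued ZCR for every symmetric $R$, because~\er{triple} gives
$[M,[M_x,M]]=(\phi-\mu^2)M_x-\frac12\phi_xM$.

For distinct $r_i$ the following presentation is that of~\cite{src,ilmt}.
We give a different proof, which covers all $R$.

\begin{proposition}
\label{pres}
A linear map $P\colon\Com^n\to\mg$ has the form $\vf\circ Q$ for a homomorphism
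$\vf\colon L(R)\to\mg$ if and only if
\begin{equation}
\label{rel}
[P(s),[P(y),P(z)]]=\langle Rs,z\rangle P(y)-\langle Rs,y\rangle P(z)
\end{equation}
whenever $\langle s,s\rangle=1$ and $\langle s,y\rangle=\langle s,z\rangle=0$.
\end{proposition}
\begin{proof}
Let $\mg(R)$ be the Lie algebra with generators $P_i=P(e_i)$ and
relations~\er{rel}. By~\er{triple} it maps onto $L(R)$. We must show that this
map is injective.

First let $R=0$. Then $L(0)$ is the part of $\mathcal L$ of positive degree.
By the loop realization of affine algebras~\cite[Chapter~8]{kac}, it is the
nilradical of a maximal parabolic subalgebra in type $B_l^{(1)}$ for $n=2l$, and
in type $D_{l+1}^{(2)}$ for $n=2l+1$. Here $B_2^{(1)}=C_2^{(1)}$ and
$D_2^{(2)}=A_1^{(1)}$. One simple root $\alpha$ has degree $1$ and the others
have degree $0$. Each simple root $\beta$ adjacent to $\alpha$ satisfies
$s_\alpha\beta=\beta+2\alpha$.

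By the theorem of Garland and Lepowsky~\cite{gl}, the second homology of such a
nilradical is the direct sum, over these $\beta$, of the irreducible modules over
the Levi subalgebra with extreme weights $\alpha+s_\alpha\beta$. So
$H_2(L(0))$ lies in degree $3$, which means that $L(0)$ is defined by its cubic
relations. Taking $s=e_i$ and $s=(e_i+e_j)/\sqrt2$ in~\er{rel}, we get
$$
[P_i,[P_j,P_k]]=0,\qquad [P_i,[P_i,P_k]]=[P_j,[P_j,P_k]]
$$
for distinct $i,j,k$. Hence the cubic part of $\mg(0)$ has dimension at most $n$,
which is the dimension of the cubic part of $L(0)$. Thus $\mg(0)\cong L(0)$.

For general $R$, filter $\mg(R)$ by the length of commutators. There are
homomorphisms $\mg(0)\to\mathrm{gr}\,\mg(R)\to L(0)$. The first is surjective.
The second sends an element of filtration $k$ to the $\mu^k$ term of its image
in $L(R)$. Their composition is bijective, so the second map is injective.
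Hence so is $\mg(R)\to L(R)$.
\end{proof}

\subsection{Representations of order zero}

Tensors on the sphere are understood as formal series at the point given by $a$.
They may be vector-valued and may depend on $x,t$ as parameters.

\begin{lemma}
\label{forms}
Let $\theta$ be a $1$-form on the sphere such that $\nabla d\theta=0$ and
$\nabla^2\theta(v,v,v)+|v|^2\theta(v)=0$ for all tangent vectors $v$.
Then $\theta=d(P(S))$ for a linear function $P$ on $\Com^n$.
\end{lemma}
\begin{proof}
In an orthonormal frame consider the tensor
$\nabla_l\nabla_i\theta_j+\theta_l\delta_{ij}$. It is symmetric in $i,j$ because
$\nabla d\theta=0$. It is symmetric in $l,i$ by the Ricci identity
$[\nabla_l,\nabla_i]\theta_j=\theta_i\delta_{lj}-\theta_l\delta_{ij}$.
Its cubic form vanishes, so the tensor is zero.

Contracting $i$ with $j$, we get $\theta=df$ for
$f=-\frac1m\sum_i\nabla_i\theta_i$. The traceless symmetric tensor
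$\nabla_i\nabla_jf+f\delta_{ij}$ is then parallel. It is annihilated by the
curvature operators, which span $\so_m$, so it vanishes. It follows that the
vector $\grad f+fS$ is constant, and $f$ is its scalar product with $S$.
\end{proof}

\begin{theorem}
\label{thzero}
The ZCR~\er{MN} defines an isomorphism $\FF^0\to L(R)$.
\end{theorem}
\begin{proof}
We show that every ZCR with $A=A(x,t,S)$ is gauge equivalent to
$(\vf(M),\vf(N))$ for a unique homomorphism $\vf\colon L(R)\to\mg$. Use $S,v,v_1,\dots$ as jet
coordinates. In this proof the subscripts $x,t$ on $A,P,B',G$ denote partial
derivatives.

The terms of~\er{zcr} containing $v_2$ and $v_1$ give
$$
B=dA(v_1)-\tfrac12\nabla^2A(v,v)-dA_x(v)-[A,dA(v)]+B_0(x,t,S).
$$
The rest of~\er{zcr} is a cubic polynomial in $v$. Its cubic part says that
$\theta=dA$ satisfies Lemma~\ref{forms}. So $A=P(S)+P_0$, where $P$ and $P_0$
depend on $x,t$. A gauge transformation $G(x,t)$ removes $P_0$. The quadratic
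part is then $\frac32|v|^2P_x(S)$, so $P_x=0$. The linear part becomes
\begin{equation}
\label{B0}
dB_0(v)=[P(S),[P(S),P(v)]]+\tfrac32\phi\,P(v).
\end{equation}
By the Jacobi identity, the exterior derivative of the right-hand side,
evaluated on tangent vectors $y,z$, is
$$
3[P(S),[P(y),P(z)]]+3\langle RS,y\rangle P(z)-3\langle RS,z\rangle P(y).
$$
This expression must vanish. It is polynomial and the sphere is irreducible, so
\er{rel} holds at all points. Proposition~\ref{pres} gives a homomorphism
$\vf\colon L(R)\to\mg[[t]]$ with $A=\vf(M)$.

Equation~\er{B0} determines $B_0$ up to a function of $x,t$, so
$B=\vf(N)+B'(x,t)$. Now~\er{zcr} reduces to $B'_x+[P(S),B']=P_t(S)$. The
constant $1$ and the components of $S$ are linearly independent, so $B'_x=0$.
A gauge transformation $G(t)$ removes $B'$, and then $P_t=0$. This proves
existence.

Suppose that $G$ relates the ZCRs given by $\vf$ and $\vf'$. Both have order
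zero, so $G=G(x,t)$. The same linear independence gives $G_x=0$ and
$\vf'=G\vf G^{-1}$. Comparing the $t$-parts, we get $G_t=0$. Hence $G=1$.
\end{proof}

\begin{remark}
In the WE problem, $A$ and $B$ do not depend on $x,t$ and gauge transformations
are not allowed. The same computation, with $\ad P_0$ in place of $\pd_x$, gives
$A=\vf(M)+P_0$ and $B=\vf(N)+B'$, where $P_0$ and $B'$ commute with each other
and with the image of $\vf$. So the WE algebra is $L(R)\oplus\Com^2$ for every
symmetric $R$. For distinct $r_i$ this is the result of~\cite{src,ilmt}, and
Theorem~\ref{thzero} is then known from~\cite{ig,im}.
\end{remark}

\subsection{Block diagonalization}

Let $Z=b(e_n)$. For $y\in\Com^m\subset\Com^n$ put
$\nu^\pm(y)=\frac12\bigl(b(y)\pm[Z,b(y)]\bigr)$. The eigenspaces of $\ad Z$ with
eigenvalues $\pm1$ and $0$ are $\nu^\pm(\Com^m)$ and $\so_m\oplus\Com Z$.
The corresponding components of an element will carry superscripts $\pm$ and $0$.
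One has
\begin{equation}
\label{nunu}
[\nu^+(y),\nu^-(z)]=\tfrac12\bigl(yz^\top-zy^\top+\langle y,z\rangle Z\bigr).
\end{equation}
Through its action on $\nu^+(\Com^m)$ we identify $\so_m\oplus\Com Z$ with
$\so_m\oplus\Com I\subset\gl_m$, where $I$ is the unit matrix.

Set $\mk_j=\so_m$ for odd $j$ and $\mk_j=\Com I$ for even $j$. Define
$$
\mh=\prod_{j\ge1}\mk_j\,\mu^{1-j}\subset\mathcal L,\qquad
\mh_d=\mh\Big/\prod_{j>d}\mk_j\,\mu^{1-j}.
$$
With $z=\mu^{-2}$ we get
\begin{equation}
\label{h2p}
\mh_{2p}\cong\bigl(\so_m\otimes\Com[z]/(z^p)\bigr)\oplus\Com^p.
\end{equation}
Let $\varepsilon_j$ be the $m\times m$ matrix with entries in $\mk_j$ given by
$$
(\varepsilon_j)_{rs}=E_{rs}-E_{sr}\ \text{ for odd }j,\qquad
(\varepsilon_j)_{rs}=\delta_{rs}I\ \text{ for even }j.
$$

\begin{proposition}
\label{diag}
There is a matrix series $T=T_0+O(\mu^{-1})$, with $T_0$ taking values in
$\mathrm{SO}_n$ and $T_0S=e_n$, that transforms $(M,N)$ into
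$$
\tilde M=\mu Z+H,\qquad \tilde N=\mu^3Z+\bar H,
$$
where $H,\bar H$ take values in $\mh$. Thus $(H,\bar H)$ gives a ZCR with values
in each $\mh_d$. One can choose $T$ independent of $x,t$ and with analytic
coefficients. Alternatively, one can choose it so that all these ZCRs are normal.

Define the invertible $m\times m$ matrix $\vt$ by $\vt\xi=T_0\,\delta S$.
For either choice of $T$, the second variation of $H$ has the coefficients
\begin{equation}
\label{VH}
V_j=\mu^{1-j}\,\vt^\top\varepsilon_j\vt+O(\mu^{-j}),\qquad j\ge1.
\end{equation}
\end{proposition}
\begin{proof}
Take an analytic $T_0(u_0)\in\mathrm{SO}_n$ with $T_0S=e_n$. It transforms $M$
into $\mu Z+O(1)$. The operator $\ad Z$ is invertible on the $\pm$ components.
As in~\cite{ds}, these components are removed by successive transformations
$\exp(\mu^{-k}T_k)$, where $\mu^{-k}T_k$ is $\mathcal L$-valued and polynomial
in $u_1,u_2,\dots$. This gives $\tilde M=\mu Z+H$ with
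$H=\sum_jH_j\mu^{1-j}$, and $H_1$ is linear in $u_1$.

By~\er{zcr}, $(D_x+\ad H\pm\mu)\tilde N^\pm=0$. Looking at the highest power of
$\mu$, we get $\tilde N^\pm=0$. Hence
$\tilde N=\mu^3Z+\mu^2N_2+\mu N_1+\bar H$, where $D_xN_2+[H_1,N_2]=0$ and
$D_xN_1=0$. So $N_1$ and $N_2$ have order zero, and we may compute them after
setting $u_k=0$ for $k\ge1$. Then $T$ acts by conjugation, $H_1=0$, and
$\tilde N=(\mu^2+\frac12\phi)\tilde M$. The equality
$\tr\tilde M^2=\tr M^2=2(\mu^2-\phi)$ gives $H_2=-\frac12\phi Z$. Therefore
$N_1=N_2=0$.

Since $Z$ commutes with $\mh$, the pair $(H,\bar H)$ satisfies~\er{zcr}. By
uniqueness in Proposition~\ref{propnorm}, its normalizing transformations for
different $d$ are compatible. Multiplying $T$ on the left by their limit gives
the second choice of $T$.

It remains to prove~\er{VH}. Put
\begin{equation}
\label{Xi}
\Xi_i=T\frac{\pd M}{\pd u^i}T^{-1},\qquad \tau=\delta T\,T^{-1}.
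\end{equation}
Then $\Xi^\pm\cdot\xi=\mu\,\nu^\pm(\vt\xi)+O(1)$. The components of~\er{gvar} are
$$
\delta H=\Xi^0\cdot\xi-(D_x+\ad H)\tau^0,\qquad
(D_x+\ad H\pm\mu)\tau^\pm=\Xi^\pm\cdot\xi.
$$
By the first equation, $\chi=\Xi^0$ and $\alpha=-\tau^0$ for $H$. The difference
$\delta\Xi-[\tau,\Xi]$ involves only $\xi_0$. So, modulo terms with $\xi_0$,
$$
\CV\xi=[\tau^+,\Xi^-]+[\tau^-,\Xi^+].
$$
The second equation gives
$$
\tau^\pm=\sum_{j\ge0}(-1)^j(\pm\mu)^{-j-1}(D_x+\ad H)^j(\Xi^\pm\cdot\xi).
$$
Hence for any vectors $\eta,\zeta$ and $j\ge1$
$$
\eta^\top V_j\zeta=\mu^{1-j}\Bigl((-1)^j[\nu^+(\vt\zeta),\nu^-(\vt\eta)]
+[\nu^+(\vt\eta),\nu^-(\vt\zeta)]\Bigr)+O(\mu^{-j}).
$$
By~\er{nunu}, this is~\er{VH}.
\end{proof}

\subsection{A conservation law depending on $x$ and $t$}

A ZCR with values in $\Com$ is a conservation law $D_t\rho=D_x\sigma$. Take $T$
independent of $x,t$. For even $j$ write $H_j=\rho_jI$. Then $\rho_j$ is a
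conserved density.

\begin{lemma}
\label{star}
After adding total $x$-derivatives to $\rho_2$ and $\rho_4$, one has
$$
\rho_2=-\tfrac12(|v|^2+\phi),\qquad D_t\rho_2=3D_x\rho_4.
$$
Consequently, $\rho_*=x\rho_2+3t\rho_4$ is a conserved density.
\end{lemma}
\begin{proof}
Put $h=|v|^2+\phi$. Consider the system $\psi_x=-M\psi$, $\psi_t=-N\psi$, and
write $\psi=(\psi',q)$ with scalar $q$. Then $\psi'_x=-q\Lambda S$ and
$q_x=-\langle\Lambda S,\psi'\rangle$. Therefore
\begin{gather*}
q_{xxx}=-\langle\Lambda S_{xx},\psi'\rangle+(\mu^2-\phi)q_x-\tfrac32\phi_xq,\\
q_t=-\langle\Lambda S_{xx},\psi'\rangle+\bigl(\mu^2+\tfrac12\phi+\tfrac32|v|^2\bigr)q_x
=q_{xxx}+\tfrac32hq_x+\tfrac32\phi_xq.
\end{gather*}
The vector $e_{n+1}-e_n$ is killed by $\so_m$, and $Z$ acts on it by $-1$.
So there is a formal solution $\psi$ proportional to $T^{-1}(e_{n+1}-e_n)$.
The last component of the latter vector is $1+O(\mu^{-1})$. Hence for this
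solution
$$
\frac{q_x}{q}=\Pi=\mu+\sum_{k\ge1}\Pi_k\mu^{-k},\qquad
\frac{q_t}{q}=\Sigma=\mu^3+\sum_{k\ge1}\Sigma_k\mu^{-k},
$$
where $\Pi_1\equiv\rho_2$, $\Pi_3\equiv\rho_4$, and $D_t\Pi=D_x\Sigma$. The
equation for $q$ becomes
$$
\Sigma=\Pi^3+3\Pi\,\Pi_x+\Pi_{xx}+\tfrac32h\Pi+\tfrac32\phi_x.
$$
The coefficient of $\mu$ gives $\Pi_1=-h/2$. The coefficient of $\mu^{-1}$ gives
$\Sigma_1\equiv3\Pi_3+3\Pi_1^2+\frac32h\Pi_1=3\Pi_3$. Replace $\rho_2$ by $\Pi_1$
and $\rho_4$ by $\Sigma_1/3$.
\end{proof}

The density $\rho_*$ is an analogue of the classical $x,t$-dependent conserved
density of the modified KdV equation. By~\er{VH}, its second variation has
order~$4$ and leading coefficient $3t\,\vt^\top\vt$.

\section{Explicit structure of the algebras $\FF^p$}
\label{struct}

Fix $d\ge1$. Let $\CV$ be the second variation of the universal normal ZCR with
values in $\FF_d$. Choose $T$ so that $(H,\bar H)$ is normal. By~\er{VH}, there
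is a homomorphism
$$
\pi\colon\FF_d\to\mh_d
$$
that takes the universal ZCR to $(H,\bar H)$. Put
$K_k=\ker(\FF_d\to\FF_{k-1})$ for $1\le k\le d$. For a matrix series
$X=\sum_kX_k\mu^k$ we denote by $X(\pd)$ the pseudodifferential operator
$\sum_kX_k\pd^k$. A dot means the derivative with respect to $t$.

\begin{proposition}
\label{propC}
There is an operator $C=\sum_{k=1}^dc_k\pd^k$, where the $c_k$ are $m\times m$
matrices with entries in $\FF_d[[t]][x]$, that has the following properties.
\begin{itemize}
\item[(a)] The coefficients of the entries of $c_k,\dots,c_d$ span $K_k$.
Moreover, $c_d^\top=(-1)^dc_d$.
\item[(b)] One has $\pi(c_k)=\mu^{1-k}\varepsilon_k+O(\mu^{-k})$.
\item[(c)] With $c_k=0$ for $k>d$, one has
$$
\dot c_k=3\pd_xc_{k-2}+3\pd_x^2c_{k-1}+\pd_x^3c_k\quad\text{for all }k\ge3.
$$
In particular, $c_d$ depends only on $t$. If $d\ge3$, then $\pd_xc_{d-1}=0$ and
$3\pd_xc_{d-2}=\dot c_d$.
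\item[(d)] Let $Y\in\FF_d$ and $X=\pi(Y)^\top$. Modulo operators of order $\le0$,
$$
(\ad Y)\,C=X(\pd)\circ C-C\circ X(\pd),
$$
where $\ad Y$ acts on the entries of the matrices $c_k$.
\end{itemize}
\end{proposition}
\begin{proof}
We first adjoin nonlocal variables. Let $w=\sum_jw_j\mu^{1-j}$ be a generic
element of $\mh$. Regard the coordinates of the $w_j\in\mk_j$ as new formal
variables, and put $g=\exp(w^\top)$. For $Y\in\mh$ let $\mathsf l_Y$ and
$\mathsf r_Y$ be the left and right invariant vector fields on the formal group
of $\mh$, so that
$$
\mathsf l_Yg=Y^\top g,\qquad \mathsf r_Yg=gY^\top.
$$
The map $Y\mapsto\mathsf l_Y$ is a homomorphism. The fields $\mathsf l$ commute
with the fields $\mathsf r$, and $\mathsf l_Y=\mathsf r_Y$ at $w=0$. For each
$j$, all these fields preserve the series in $w_1,\dots,w_j$. We extend
$\hD_x,\hD_t$ to series depending on $w$ by adding $\mathsf l_H$ and
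$\mathsf l_{\bar H}$. In particular, $\hD_xg=H^\top g$ and $\hD_tg=\bar H^\top g$.

Next we construct the dressing operator. Define the matrix
$U=\vt^\top+O(\mu^{-1})$ by $\Xi_i^+=\mu\sum_rU_{ir}\nu^+(e_r)$, see~\er{Xi}.
The column $\Xi$ is conjugate to the characteristic element of $M$, so it
satisfies~\er{cosym} for the pair $(\tilde M,\tilde N)$. In terms of $U$, the
operators $\ad\tilde M$ and $\ad\tilde N$ act on $\Xi^+$ as right multiplication
by $\mu+H^\top$ and $\mu^3+\bar H^\top$. Therefore
$$
(\hD_t+\mu^3)(Ug)+\sum_k(-\hD_x-\mu)^k(\ell_k^\top Ug)=0.
$$
This means that the invertible operator $\Psi=(Ug)(\pd)$ of order zero satisfies
$$
\hD_t(\Psi)+\Psi\circ\pd^3+\ell^*\circ\Psi=0,\qquad
\hD_t(\Psi^*)-\pd^3\circ\Psi^*+\Psi^*\circ\ell=0.
$$
Put
\begin{equation}
\label{Cdef}
\tilde C=\Psi^{-1}\circ\CV\circ(\Psi^*)^{-1}=\sum_{k\le d}\tilde c_k\pd^k,
\qquad c_k=\tilde c_k|_{w=0}.
\end{equation}
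Then~\er{veq} says that
$\hD_t(\tilde C)-\pd^3\circ\tilde C+\tilde C\circ\pd^3$ has order $\le2$. That is,
\begin{equation}
\label{ceq}
\hD_t\tilde c_k=3\hD_x\tilde c_{k-2}+3\hD_x^2\tilde c_{k-1}+\hD_x^3\tilde c_k,
\qquad k\ge3.
\end{equation}

Let $k\ge1$. Since $\hD_x$ and $\hD_t$ commute, descending induction in~\er{ceq}
shows that $\tilde c_k$ is killed by a power of $\hD_x$. Also, $\tilde c_k$
involves only $w_1,\dots,w_d$. So we can apply Lemma~\ref{flat} to the module
$\FF_d[[w_1,\dots,w_d]]$, on which $Y\in\FF_d$ acts by $\ad Y+\mathsf l_{\pi(Y)}$.
We find that $\tilde c_k$ does not depend on the jet variables, is polynomial in
$x$, and satisfies
\begin{equation}
\label{inv}
(\ad Y+\mathsf l_{\pi(Y)})\,\tilde c_k=0\quad\text{for all }Y\in\FF_d.
\end{equation}
Thus $\hD_x,\hD_t$ act on $\tilde c_k$ as $\pd_x,\pd_t$, and~\er{ceq} gives~(c).

Lift $\pi(Y)$ to $\mh$ and let $X=\pi(Y)^\top$. The field $\mathsf r_{\pi(Y)}$
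commutes with $\hD_x$, annihilates $\CV$, and takes $\Psi$ to $\Psi\circ X(\pd)$.
By the definition of $\mh$ we have $X(\pd)^*=-X(\pd)$. Hence
$$
\mathsf r_{\pi(Y)}\tilde C=-X(\pd)\circ\tilde C+\tilde C\circ X(\pd).
$$
Set $w=0$ and compare with~\er{inv}. This gives~(d).

At $w=0$ the leading coefficient of $\Psi$ is $\vt^\top$. So the following holds
in any quotient of $\FF_d$ and for any $k\ge1$. The matrices $V_j$, $j\ge k$,
vanish if and only if the $c_j$, $j\ge k$, vanish. If $\ord\CV\le k$, then
$V_k=\vt^\top c_k\vt$. Together with~\er{VH} this gives~(b), and together with
Lemma~\ref{sv}(iii) it gives the symmetry of $c_d$. It also shows that the
coefficients of $c_k,\dots,c_d$ generate $K_k$ as an ideal. Their span is already
an ideal by~(d), because $\ord X(\pd)\le0$. This proves~(a).
\end{proof}

The ZCRs $(M,N)$ and $(H,\bar H)$, together with $\rho_*$ when $d\ge4$, define
homomorphisms
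$$
\Phi_d\colon\FF_d\to L(R)\oplus\mh_d\quad(d\le3),\qquad
\Phi_d\colon\FF_d\to L(R)\oplus\mh_d\oplus\Com\quad(d\ge4).
$$
They are compatible with the projections from level $d$ to level $d-1$.

\begin{theorem}
\label{thmain}
Let $n\ge3$, let $R$ be any symmetric matrix, and let $a$ be any point of the jet
space. Then $\Phi_d$ is an isomorphism for every $d\ge0$. In particular, the
algebras $\FF^p$ of system~\er{main} are given by~\er{answer}, and the
fundamental Lie algebra is isomorphic to $L(R)\oplus\mh\oplus\Com$.
\end{theorem}
\begin{proof}
The case $d=0$ is Theorem~\ref{thzero}. Let $d\ge1$. We will bound the dimension
of $K_d$, using properties (a)--(d) of Proposition~\ref{propC}.

By (a) and (b), $\pi(K_1)=\mh_d$, so $\FF_d=K_1+\ker\pi$. By (d), $\ker\pi$
commutes with $K_1$. Therefore the ideal
$$
\mz=K_1\cap\ker\pi
$$
is central in $\FF_d$. For $\Omega\in\so_m$ choose $Y_\Omega\in\FF_d$ with
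$\pi(Y_\Omega)=\Omega^\top$. Then (d) gives
\begin{equation}
\label{rot}
(\ad Y_\Omega)\,c_k=\Omega c_k-c_k\Omega.
\end{equation}

If $d$ is odd, then $c_d$ is skew-symmetric. If $d$ is even, then $c_d$ is
symmetric, and by (b) its traceless part has coefficients in $\mz$. By~\er{rot}
this part commutes with $\so_m$, so it is zero. Thus in both cases
\begin{equation}
\label{top}
c_d\in\mk_d\otimes K_d[[t]].
\end{equation}
Since $\pi(c_d)=\mu^{1-d}\varepsilon_d$ is constant, the coefficients of
$\dot c_d$ lie in $\mz$.

We claim that $\dot c_d=0$ for $d\ge5$. Put $k=d-4$, take $\Omega\in\mk_d=\mk_k$,
and consider the following elements of $\FF_d[[t]]$:
$$
Y_1=\tr c_2\big|_{x=0},\qquad Y_2=\tr(\Omega c_k)\big|_{x=0}.
$$
Property (d) extends to them by linearity. By (b), the series
$X_i=\pi(Y_i)^\top$ are
$$
X_1=m\mu^{-1}I+O(\mu^{-2}),\qquad X_2=\kappa\,\mu^{1-k}\Omega+O(\mu^{-k}),
$$
where $\kappa=2$ for odd $d$ and $\kappa=m$ for even $d$. Taking the trace
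of~\er{rot} for $c_2$ and applying $\pi$, we see that $X_1$ commutes with
$\so_m$. Hence it commutes with $\Omega$.

Write $C(\mu)=\sum_jc_j\mu^j$. The right-hand side of (d) has the symbol
$$
XC(\mu)-C(\mu)X+\sum_{r\ge1}\frac1{r!}\,\pd_\mu^rX\;\pd_x^rC(\mu),
$$
and $\pd_xC(\mu)=\frac13\dot c_d\,\mu^{d-2}+O(\mu^{d-3})$ by (c).
To find $[Y_1,Y_2]$, put $X=X_1$, multiply by $\Omega$, take the trace, and
extract the coefficient of $\mu^k$. To find $[Y_2,Y_1]$, put $X=X_2$, take the
trace, and extract the coefficient of $\mu^2$. In both cases the terms
$XC(\mu)-C(\mu)X$ disappear under the trace. We obtain
$$
[Y_1,Y_2]=-\frac m3\tr(\Omega\dot c_d),\qquad
[Y_2,Y_1]=-\frac{\kappa(k-1)}3\tr(\Omega\dot c_d).
$$
These brackets sum to zero, and $m+\kappa(k-1)>0$. So $\tr(\Omega\dot c_d)=0$ for
all $\Omega\in\mk_d$. By~\er{top}, $\dot c_d=0$.

The remaining values of $d$ are covered by the next lemma, whose proof is given
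in the appendix.

\begin{lemma}
\label{low}
If $1\le d\le3$, then $\dot c_d=0$. If $d=4$, then $\ddot c_4=0$.
\end{lemma}

We finish by induction on $d$. Suppose that $\Phi_{d-1}$ is an isomorphism.
It suffices to show that $\Phi_d$ maps $K_d$ bijectively onto the kernel of the
projection from the target of $\Phi_d$ to the target of $\Phi_{d-1}$.

For $d\ne4$ this kernel is $\mk_d\mu^{1-d}$, and $K_d$ maps onto it by (b).
Since $c_d$ is constant, (a) and~\er{top} give $\dim K_d\le\dim\mk_d$. So the map
is bijective.

For $d=4$ the kernel is $\Com\mu^{-3}I\oplus\Com$. We have $c_4=(y_0+ty_1)I$,
where $y_0,y_1$ span $K_4$. The leading coefficients of the second variations of
$H$ and $\rho_*$ show that $y_0\mapsto(\mu^{-3}I,0)$ and $y_1\mapsto(0,3)$.
So the map is again bijective.

Formulas~\er{answer} now follow from~\er{refine} and~\er{h2p}.
\end{proof}

\section{Classification of representations and conservation laws}
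\label{appl}

In this section $H$ is chosen independent of $x,t$. Theorem~\ref{thmain} and the
universal property of $\FF^p$ give the following.

\begin{corollary}
Let $\mg$ be any Lie algebra and $p\ge2$. Every $\mg$-valued ZCR of
system~\er{main} of order $\le p$ is gauge equivalent to exactly one ZCR of the
form
$$
A=\vf_1(M)+\vf_2(H)+\rho_*Y,\qquad B=\vf_1(N)+\vf_2(\bar H)+\sigma_*Y.
$$
Here $\sigma_*$ is a fixed flux of $\rho_*$, the maps
$\vf_1\colon L(R)\to\mg$ and $\vf_2\colon\mh_{2p}\to\mg$ are homomorphisms with
commuting images, and $Y\in\mg$ commutes with both images. For $p\le1$ the same
holds with $Y=0$.
\end{corollary}

If $\mg$ is a matrix Lie algebra and the given ZCR is analytic near $a$, then the
gauge transformation is analytic too. Indeed, both ZCRs are brought to their
common normal form by solving finitely many analytic linear ODEs.

For $\mg=\Com$, gauge classes of ZCRs are conservation laws modulo trivial ones.
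They correspond to characters of the algebras~\er{answer}. For $n=3$ and odd $j$,
let $\rho_j$ denote the $(1,2)$ entry of $H_j\in\so_2$.

\begin{corollary}
Modulo trivial conservation laws and those with density linear in $S$, the local
conservation laws of~\er{main} have a basis with the densities
$$
\rho_*,\ \rho_2,\ \rho_4,\ \rho_6,\dots\quad\text{for }n\ge4,\qquad
\rho_*,\ \rho_1,\ \rho_2,\ \rho_3,\dots\quad\text{for }n=3.
$$
If $R$ is diagonal with distinct entries, no nonzero linear function of $S$ is a
conserved density.
\end{corollary}
\begin{proof}
The algebra $\so_m\otimes\Com[z]/(z^p)$ is perfect for $m\ge3$ and abelian for
$m=2$. The characters of $L(R)$ give the densities $P(S)$, where
$P\colon\Com^n\to\Com$ satisfies~\er{rel}. For diagonal $R$ and distinct $i,j,k$,
take $s=(e_i+e_j)/\sqrt2$, $y=e_i-e_j$, and $z=e_k$ in~\er{rel}. This gives
$(r_i-r_j)P(e_k)=0$.
\end{proof}

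\section*{Appendix: proof of Lemma~\ref{low}}

Let $1\le d\le4$. The letters (a)--(d) refer to Proposition~\ref{propC}.

\medskip
\textbf{Reduction to a scalar density.}
By (c), $\pd_xC(\mu)=O(\mu^2)$, and $\pd_\mu X=O(\mu^{-2})$ for every $X\in\mh$.
So only matrix commutators contribute to (d). By~\er{rot}, the space
$K'=[\FF_d,K_1]$ is then spanned by the spaces $[Y_\Omega,K_1]$.
Formula~\er{rot} also shows that $K_1$ is a sum of quotients of the
$\so_m$-module $\gl_m^*$. This module is completely reducible, also for $m=2$.
Hence $K'$ contains no nonzero $\so_m$-invariants, and $K'\cap\mz=0$.

The coefficients of $\dot c_d$ lie in $\mz$. It is therefore enough to prove the
lemma for the matrix $l(c_d)$, where $l\ne0$ is a linear functional on $K_1$ that
vanishes on $K'$.

The quotient $\FF_d/\ker l$ is a central extension of $\FF_0=L(R)$ by $\Com$,
given by some cocycle $\omega$. By Theorem~\ref{thzero}, the universal ZCR in
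this quotient is gauge equivalent to $(M+\rho,N+\sigma)$ with scalar
$\rho,\sigma$. Equations~\er{zcr} and~\er{MN} give
\begin{equation}
\label{Dtrho}
D_t\rho\equiv\omega(M,N)\equiv\gamma(v)+\omega(M,\mu^2M).
\end{equation}
Here $\gamma(v)=\omega(M,[Q(v),M])$ is a polynomial $1$-form on the sphere, and we
used $\omega(M,M_{xx})=D_x\omega(M,M_x)$.

\medskip
\textbf{Two densities for $m=2$.}
Let $J=E_{12}-E_{21}$. Then $\vol(\eta,\zeta)=(\vt\eta)^\top J\vt\zeta$ is the
area form of the sphere, for one of its orientations. Choose a local primitive
$\theta_0$ of $\vol$ and put
$$
\varrho_1=\theta_0(v),\qquad
\varrho_3=\tfrac12\vol\bigl(v_1-\tfrac12\grad\phi,\,v\bigr).
$$
Regard $\xi$ as a tangent vector. The covariant variations of $v$ and $v_1$ are
$\nabla_x\xi$ and $\nabla_x^2\xi+|v|^2\xi-\langle\xi,v\rangle v$. The divergence
of $\frac12\grad\phi$ is $\tr R-3\phi$. Hence
$$
\delta\varrho_1\equiv\vol(\xi,v),\qquad
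\delta\varrho_3\equiv\vol\bigl(\xi,\,S_t-\tfrac12(\tr R)v\bigr).
$$
Since $\vol(S_t,v)=D_x\vol(v_1,v)$, both densities are conserved, and
\begin{equation}
\label{flux1}
D_t\varrho_1=D_x\bigl(\theta_0(S_t)+\vol(v_1,v)\bigr).
\end{equation}
For $m\ge3$, all terms below that contain $\varrho_1$, $\varrho_3$, $\theta_0$,
or $\vol$ are to be omitted, and $f_1=f_3=0$.

\medskip
\textbf{The form of $\rho$.}
For a scalar series $\rho'$, let $C(\rho')$ be the part of positive order of the
operator~\er{Cdef} at $w=0$, built from the second variation of $\rho'$.
The map $\rho'\mapsto C(\rho')$ is $\Com[[t]]$-linear. By Lemma~\ref{sv}, the
leading coefficient of $C(\rho')$ is symmetric in even order and skew-symmetric
in odd order. Also, $C(\rho')=0$ exactly when $\rho'\equiv f_0(x,t,S)$ for some
$f_0$. The leading terms of $C(\rho_j)$ and $C(\varrho_j)$ are $I\pd^j$ and
$J\pd^j$.

We have $C(\rho)=l(C)$. So the coefficients of $C(\rho)$ depend only on $x,t$,
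satisfy (c), and commute with $\so_m$ by~\er{rot}. The same is true for
$\rho_2$, $\rho_4$, $\rho_*$, $\varrho_1$, $\varrho_3$, because they are given by
characters of $\FF_4$. In particular, the coefficients of
$C(x\rho_2)=C(\rho_*)-3tC(\rho_4)$ depend only on $x,t$ and commute with $\so_m$.
The commutant of $\so_m$ is $\Com I$ for $m\ge3$ and $\Com I\oplus\Com J$ for
$m=2$.

Remove the terms of $C(\rho)$ one at a time, starting with the highest. The
relations $\pd_xc_4=\pd_xc_3=0$ and $3\pd_xc_2=\dot c_4$ from (c) give
\begin{equation}
\label{rhoform}
\rho\equiv f_4\rho_4+f_3\varrho_3+\bigl(\tfrac13x\dot f_4+f_2\bigr)\rho_2
+f_1\varrho_1+f_0.
\end{equation}
Here $f_2,f_3,f_4$ depend only on $t$, while $f_1=f_1(x,t)$ and $f_0=f_0(x,t,S)$.
Moreover, $f_j=0$ for $j>d$, and $l(c_d)$ equals $f_dI$ or $f_dJ$. So it remains
to prove
\begin{equation}
\label{goal}
\ddot f_4=\dot f_3=\dot f_2=\dot f_1=0.
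\end{equation}

\medskip
\textbf{Proof of~\er{goal}.}
Put
$$
y=\tfrac13x\ddot f_4+\dot f_2,\qquad k=\pd_xf_1,\qquad \theta=df_0-k\theta_0.
$$
Then $d\theta=-k\vol$ is parallel. Substitute~\er{rhoform} into~\er{Dtrho} and use
Lemma~\ref{star} and~\er{flux1}. The terms with $\dot f_4\rho_4$ cancel. We find
that
\begin{equation}
\label{expr}
\dot f_3\varrho_3+y\rho_2+\dot f_1\theta_0(v)-k\vol(v_1,v)+\theta(S_t)-\gamma(v)
\end{equation}
equals a function of $x,t,S$ modulo total $x$-derivatives. So its second
variation has order $\le0$.

Let $\theta_x$ denote the derivative of $\theta$ with respect to the parameter
$x$. Integration by parts gives
$$
\theta(v_2)\equiv-\tfrac12k\vol(v_1,v)+\tfrac12\nabla^2\theta(v,v,v)
+\tfrac32\nabla\theta_x(v,v)+\theta_{xx}(v).
$$
By~\er{cov}, expression~\er{expr} is therefore equivalent to
$$
\tfrac12(\dot f_3-3k)\vol(v_1,v)+q_3(v)+q_2(v)+q_1(v)+q_0,
$$
where $q_0$ does not depend on $v$, and
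\begin{gather*}
q_3(v)=\tfrac12\bigl(\nabla^2\theta(v,v,v)+|v|^2\theta(v)\bigr),\qquad
q_2(v)=\tfrac32\nabla\theta_x(v,v)-\tfrac12y|v|^2,\\
q_1=\dot f_1\theta_0+\theta_{xx}+\tfrac32\phi\,\theta-\gamma
-\tfrac14\dot f_3\vol(\grad\phi,\cdot\,).
\end{gather*}
The coefficients of $\pd^3$, $\pd^2$, and $\pd$ in the second variation give, in
this order,
$$
\dot f_3=3k,\qquad q_3=q_2=0,\qquad dq_1=0.
$$

Since $q_3=0$, Lemma~\ref{forms} shows that $\theta=d(P(S))$ for a linear function
$P$ depending on $x,t$. So $d\theta=0$, which gives $k=0$ and $\dot f_3=0$.

Next, $\nabla\theta_x(v,v)=-P_x(S)|v|^2$, so $q_2=0$ means $y+3P_x(S)=0$.
Hence $y=0$, that is, $\ddot f_4=\dot f_2=0$.

Finally, let $m=2$. The equation $dq_1=0$ says that each Taylor coefficient of
$\dot f_1\vol$ in $x,t$ is the differential of a polynomial $1$-form. An identity
between polynomial forms that holds formally at one point holds on the whole
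complex sphere. Integrating it over the real sphere, we get $\dot f_1=0$.
This proves~\er{goal} and the lemma. \qed

\end{document}
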